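# Heights of divisors of $z^n-1$: the normal order and the extremal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B(n)$ be the largest height of an integer polynomial dividing $z^n-1$. We prove that $3^{-\omega(n)}\log B(n)$ has a limiting distribution on $(0,\infty)$. In particular, $\log B(n)=(\log n)^{\log 3+o(1)}$ for almost all $n$, which answers a question left open by Thompson. For every $k$, we also determine the exact exponent of growth of $B(n)$ over products of $k$ distinct primes.

## 1. Introduction

The height $H(f)$ of a polynomial is the largest absolute value of its coefficients. Put
$$A(n)=H(\Phi_n),\qquad B(n)=\max\{H(f): f\in\mathbb Z[z],\ f\mid z^n-1\}.$$
As usual, $\omega(n)$ counts distinct prime factors and $\tau(n)$ counts divisors.

### Previous results

Pomerance and Ryan [PR] showed that the maximal order of $\log\log B(n)$ is $\log3\cdot\log n/\log\log n$. The following are the best results I know on the two other basic questions about the size of $B(n)$.

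*Typical $n$.* Thompson [T] proved that $B(n)\le n^{\tau(n)\psi(n)}$ for almost all $n$, for any $\psi(n)\to\infty$. She left open whether this is best possible. Maier [Mai] proved that $A(n)\ge n^{\varepsilon(n)}$ for almost all $n$, for any $\varepsilon(n)\to0$. Together these give
$$(\log n)^{1-o(1)}\le\log B(n)\le(\log n)^{1+\log2+o(1)}$$
for almost all $n$.

*Squarefree $n$ with $k$ prime factors.* Improving a bound of Kaplan [K], Bzdęga [Bz] proved
$$B(n)\ll_k n^{(3^k-1)/(2k)-1}.$$
One has $B(p)=1$ and $B(pq)=\min(p,q)$ [PR], and [K] contains special bounds for $k=3$.

For $A(n)$, Bateman, Pomerance and Vaughan [BPV] showed that the exact exponent is $2^{k-1}/k-1$. Borsányi [Bo] removed the logarithmic loss from their lower bound.

### New results

**Theorem 1.** There is a random variable $\kappa_\infty$, with $0<\kappa_\infty<\infty$ almost surely, such that
$$\lim_{x\to\infty}\frac1x\#\Big\{n\le x:\frac{\log B(n)}{3^{\omega(n)}}\le t\Big\}=\mathbb P(\kappa_\infty\le t)$$
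at every continuity point $t$ of the right side.

The Hardy–Ramanujan and Erdős–Kac theorems then give the following.

**Corollary.** For almost all $n$,
$$\log B(n)=(\log n)^{\log3+o(1)}.$$
Moreover,
$$\frac{\log\log B(n)-\log3\cdot\log\log n}{\log3\cdot\sqrt{\log\log n}}$$
has the standard normal limiting distribution.

Since $1<\log3<1+\log2$, both previous exponents are improved. In particular, Thompson's bound is not best possible.

**Theorem 2.** Let $k\ge1$ and $\beta_k=\lceil3^k/4\rceil-k$. Every product $n$ of $k$ distinct primes satisfies
$$B(n)\ll_k n^{\beta_k/k}(\log n)^k,$$
and infinitely many such $n$ satisfy
$$B(n)\gg_k n^{\beta_k/k}.$$

For $k=4$, for example, the exponent $9$ of [Bz] is replaced by the optimal $17/4$. I claim no novelty for $k\le2$, or for the upper bound when $k=3$. I do not know whether the factor $(\log n)^k$ can be removed in general.

### Method and credit

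Borsányi's idea is to take primes from one of Maynard's bounded clusters and construct one point of the unit circle at which all numerator factors $z^d-1$ of $\Phi_n$ are large and all denominator factors are small. In §2 we apply this to the product of the $\Phi_b$ with $b\mid n$ and $\omega(b)$ odd. Such parity products were proposed as extremal in [K] and [RWW].

A typical integer is not a product of clustered primes. However, most of its divisors are far from one another, in a suitable weighted sense. This lets us carry out the same simultaneous optimisation using a classical Riesz product (§§3–5). The upper bound in Theorem 2 needs a separate argument (§6).

### Notation and quoted results

We write $z=\exp(2\pi i\theta)$ on the unit circle, and $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$. The maximum of $|f|$ on the circle is $|f|_\infty$. Integrals are over $\mathbb R/\mathbb Z$. Polynomial divisors are taken monic, and for $g\mid z^m-1$ we put $g^*=(z^m-1)/g$.

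Besides Mertens' estimates, we use three published results.

**(M)** [May] For every $k$ there are infinitely many $k$-tuples of primes $p_1<\dots<p_k$ with $p_k-p_1=O_k(1)$.

**(HR)** (Halberstam–Richert; [HT, Theorem 01].) If $F$ is multiplicative and $0\le F(p^\nu)\le2$, then for $x\ge2$,
$$\sum_{n\le x}F(n)\ll\frac{x}{\log x}\prod_{p\le x}\sum_{\nu\ge0}\frac{F(p^\nu)}{p^\nu}.$$

**(E)** (A weak form of Erdős's theorem $\log\log p_j(n)\sim j$; [HT, Chapter 1].) Let $p_j(n)$ be the $j$th smallest prime factor of $n$. The upper density of the integers with $\log p_j(n)>2.9^j$ for some $j\in(i,\omega(n)]$ tends to $0$ as $i\to\infty$.

## 2. The lower bound in Theorem 2

Take odd primes as in (M). Put $P=p_1$ and $n=p_1\cdots p_k$. Implied constants in this section depend on $k$. Choose an irrational $\theta$ within $P^{-k-1}$ of
$$\frac{P-1}{2}\sum_{\substack{1\le j\le k\\ j\text{ odd}}}P^{-j-1}.$$
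Reading off base-$P$ digits gives $P^j\theta\equiv j/2+O(1/P)\pmod1$ for $0\le j\le k$.

Each $p_i-P$ is even and bounded. So each $d\mid n$ equals $P^{\omega(d)}$ plus a combination of lower powers of $P$ with bounded even coefficients. Hence
$$d\theta\equiv\omega(d)/2+O(1/P)\pmod1.$$
For large $P$, it follows that $|z^d-1|\gg1$ when $\omega(d)$ is odd, and $|z^d-1|\ll1/P$ when $\omega(d)$ is even.

Consider
$$f_{\rm odd}=\prod_{\substack{b\mid n\\ \omega(b)\text{ odd}}}\Phi_b.$$
The exponent of $z^d-1$ in this product is $-\mu(d)\tau(n/d)/2$ for $d\ne n$. For $d=n$ it is $1$ if $k$ is odd and $0$ if $k$ is even. Also
$$\sum_{d\mid n,\ \mu(d)=\pm1}\tau(n/d)=\frac{3^k\pm1}{2}.\tag{1}$$

For odd $k$ we get $|f_{\rm odd}(z)|\gg P^{(3^k+1)/4}$, and the degree is $O(P^k)$. For even $k$ we get $|f_{\rm odd}(z)|\gg P^{(3^k-1)/4}$, and the degree is $O(P^{k-1})$. In both cases
$$H(f_{\rm odd})\gg P^{\beta_k}\gg n^{\beta_k/k}.\qquad\blacksquare$$

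## 3. The effect of adding prime factors

Define
$$M(m)=\max_{g\mid z^m-1}\log|g|_\infty,\qquad X(m)=\max_{g\mid z^m-1}\log\big(|g|_\infty|g^*|_\infty\big),\qquad \kappa(m)=\frac{X(m)}{2\cdot3^{\omega(m)}}.$$
Monic polynomials have $|g|_\infty\ge1$, and $(z^m-1)/(z-1)$ takes the value $m$ at $1$. Thus
$$\log m\le M(m)\le X(m),\qquad M(m)-\log(m+1)\le\log B(m)\le M(m).\tag{2}$$

Let $n_j$ denote the largest divisor of $n$ composed of its $j$ smallest prime factors.

**Lemma 3.** Let $k=\omega(n)$, suppose that $n/n_i$ is squarefree, and put $T=\sum_{i<j\le k}3^{-j}\log n_j$. Then
$$\kappa(n_j)\le\kappa(n_{j-1})+4\cdot3^{-j}\log n_j\qquad(i<j\le k),\tag{3}$$
$$3^{-k}M(n)\le\kappa(n_i)+8T+3^{-k}X(n_i).\tag{4}$$

*Proof.* Let $p\nmid m$ be prime. Since $\Phi_{bp}(z)=\Phi_b(z^p)/\Phi_b(z)$ for $b\mid m$, every divisor of $z^{mp}-1$ has the form $f=g(z)h(z^p)/h(z)$ with $g,h\mid z^m-1$. Writing $f^*=(z^{mp}-1)/f$, we have
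$$(z^m-1)f=g(z)h(z^p)h^*(z),\qquad (z^m-1)f^*=g^*(z)h^*(z^p)h(z).\tag{5}$$
Expanding $1/(1-z^m)$ as a power series shows that $H(f)\le(p+1)H((z^m-1)f)$. Hence $|f|_\infty\le(mp)^4|(z^m-1)f|_\infty$, and likewise for $f^*$. Therefore
$$X(mp)\le3X(m)+8\log(mp),\qquad M(mp)\le M(m)+X(m)+4\log(mp).$$
The first inequality is (3). It gives $X(n_j)\le2\cdot3^j(\kappa(n_i)+4T)$ for $i\le j\le k$. Summing the second inequality now gives (4). ∎

We next prove a matching lower bound. For squarefree $r$, call $d\mid r$ *$R$-isolated* if no other divisor $d'$ of $r$ satisfies $1/R<d'/d<R$. Put
$$\eta_R(r)=3^{-\omega(r)}\sum_{\substack{d\mid r\\ d\text{ not }R\text{-isolated}}}\tau(r/d).$$

**Lemma 4.** Let $m\ge2$ and $R=m^{10}$. Let $r>1$ be squarefree and coprime to $m$. Then, with an absolute implied constant,
$$\frac{M(mr)}{3^{\omega(mr)}}\ge\Big(1-2\eta_R(r)-O\Big(\frac1{\log m}+3^{-\omega(r)}\Big)\Big)\kappa(m).$$

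*Proof.* **The divisor.** Choose complementary divisors $g_+,g_-$ of $z^m-1$ attaining $X(m)$. Let $|g_\pm|$ attain its maximum on the circle at $\theta_\pm$. Put
$$G(\theta)=\log|g_+(z)/g_-(z)|.$$
This is a signed sum of the $m$ functions $\log|z-\zeta|$ with $\zeta^m=1$. Its Fourier coefficients therefore satisfy
$$\widehat G(0)=0,\qquad|\widehat G(h)|\le m/|h|\quad(h\neq0).\tag{6}$$

Define a divisor of $z^{mr}-1$ by
$$f=\prod_{u\mid r}\ \prod_{b:\ \Phi_b\mid g_{\mu(u)}}\Phi_{bu}.$$
The identity $\Phi_{bu}(z)=\prod_{d\mid u}\Phi_b(z^d)^{\mu(u/d)}$ gives
$$\log|f/f^*|=\sum_{u\mid r}\mu(u)\sum_{d\mid u}\mu(u/d)G(d\theta).$$
Since $ff^*=z^{mr}-1$, it follows that
$$\log|f(z)|=\frac12\sum_{d\mid r}\tau(r/d)\mu(d)G(d\theta)+\frac12\log|z^{mr}-1|.\tag{7}$$
We want $d\theta$ to be near $\theta_{\mu(d)}$ for all isolated $d$ simultaneously.

**One factor.** Let $L=m^3$, and let $F$ be the Fejér kernel with frequencies $|a|<L$. It has integral $1$ and satisfies $0\le F(\theta)\le1/(4L\|\theta\|^2)$.

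The function $U=\log|g_\pm|_\infty-\log|g_\pm(z)|$ is nonnegative, and its integral is $\log|g_\pm|_\infty\le m\log2$. By Bernstein's inequality, $U\le\log2$ when $\|\theta-\theta_\pm\|\le1/(4\pi m)$. Elsewhere $F(\theta-\theta_\pm)\ll1/m$. So $\int U(\theta)F(\theta-\theta_\pm)\,d\theta\ll1$. Since $\pm G\ge2\log|g_\pm(z)|-\log2$, we obtain
$$\pm\int G(\theta)F(\theta-\theta_\pm)\,d\theta\ge2\log|g_\pm|_\infty-O(1).\tag{8}$$

**All factors.** Let $I$ be the set of $R$-isolated divisors of $r$, and put
$$\rho(\theta)=\prod_{d\in I}F(d\theta-\theta_{\mu(d)})\ge0.$$
The frequencies of $\rho$ are the sums $\sum_{d\in I}a_dd$ with $|a_d|<L$. For every $t\mid r$,
$$2L\sum_{d\in I,\ d<t}d\le\frac{2Lt}{R-1}<\frac t2.\tag{9}$$
Hence each frequency has a unique such representation. In particular, $\int\rho=1$ and $|\widehat\rho|\le1$.

Fix $t\mid r$. List the elements of $I$ exceeding $t$ as $d_1<d_2<\cdots$, so that $d_i\ge R^it$. Consider a frequency $ht=\sum a_dd$, and set $a_t=0$ if $t\notin I$.

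* If all $a_{d_i}$ vanish, then (9) forces $h=a_t$ and $a_d=0$ for all $d\ne t$.
* Otherwise, let $i$ be the largest index with $a_{d_i}\ne0$. By (9), $|h|\ge R^i/2$, and $h$ is determined by $a_t,a_{d_1},\dots,a_{d_i}$. So there are at most $(2L)^{i+1}$ such $h$.

By (6), frequencies of the second kind contribute
$$\ll m\sum_{i\ge1}(2L)^{i+1}R^{-i}\ll1$$
to $\int G(t\theta)\rho(\theta)\,d\theta$. Consequently
$$\int G(t\theta)\rho(\theta)\,d\theta=\mathbf 1_{t\in I}\int G(\theta)F(\theta-\theta_{\mu(t)})\,d\theta+O(1).$$
All frequencies of $\rho$ have absolute value below $2Lr$. The Fourier series of $\log|z^{mr}-1|$ therefore gives $\int\rho\log|z^{mr}-1|=O(\log m)$.

Put $s=\omega(r)$ and integrate (7) against $\rho$. By (8), and by (1) applied to $r$,
$$M(mr)\ge\Big(\frac{3^s-1}{2}-3^s\eta_R(r)\Big)X(m)-O(3^s+\log m).$$
The lemma follows because $X(m)\ge\log m$. ∎

## 4. Most divisors are isolated

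Call an integer *$y$-rough* if it has no prime factor $\le y$. These integers have density $V(y)=\prod_{p\le y}(1-1/p)\asymp1/\log y$. The next proof is a first-moment argument of the kind used by Erdős and Hall for close divisors; see [HT].

**Lemma 5.** For each $\varepsilon>0$ there is $K_0\ge1$ with the following property. If $R\ge2$ and $y\ge R^{K_0}$, then the $y$-rough integers $r$ that are not squarefree, or that have $\eta_R(r)>\varepsilon$, have upper density at most $\varepsilon V(y)$.

*Proof.* The non-squarefree ones have density at most $V(y)/y$. For the others it suffices to count in $(x/2,x]$, with $x$ large in terms of $R$ and $y$.

**Regular integers.** Put $y_u=\exp(e^u\log y)$, and let $\omega_u(r)$ count the prime factors of $r$ up to $y_u$. By (HR),
$$\sum_{\substack{r\le x\\ r\ y\text{-rough}}}1.2^{\omega_u(r)}\ll\frac{xe^{0.2u}}{\log y}.$$
Let $W$ be a large parameter. Since $1.2\log1.2>0.2$, all but $O(1.2^{-W}x/\log y)$ of these $r$ satisfy
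$$\omega_u(r)\le1.2u+W\qquad(u=1,2,\dots).$$
Call a squarefree $y$-rough $r\in(x/2,x]$ *regular* if this holds.

**Locating a prime.** For $a\mid b$, let $\mathcal S(a,b)$ consist of the numbers
$$\pm\log\frac a{a'},\qquad\frac1\nu\log\frac{x}{aa'},\qquad\frac1\nu\log\frac{x}{(b/a)a'}\qquad(a'\mid b,\ \nu\in\{1,2\}).$$
It has at most $6\tau(b)$ elements.

Suppose $d\mid r$ is not isolated. We claim that some prime $q\mid r$, other than the largest, satisfies
$$\operatorname{dist}(\log q,\mathcal S(a,b))\le\log2R,\qquad\text{where } b=\prod_{p\mid r,\ p<q}p,\quad a=\gcd(d,b).\tag{10}$$
Take $d'\ne d$ within a factor $R$ of $d$, and let $p$ be the largest prime dividing exactly one of $d,d'$. If $p$ is not the largest prime factor of $r$, take $q=p$. Then $d/d'=q^{\pm1}a/a'$ for some $a'\mid b$, which gives (10).

Otherwise put $D=(r/d)d'$ if $p\mid d$, and $D=d(r/d')$ if $p\mid d'$. Then $p\nmid D$ and $|\log(D/x)|\le\log2R$, so $D>1$. Let $q$ be the largest prime factor of $D$. Then $D$ equals $q^\nu(b/a)a'$ or $q^\nu aa'$ with $a'\mid b$ and $\nu\in\{1,2\}$. This again gives (10).

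**Averaging.** The claim implies
$$\eta_R(r)\le\sum_q\sum_{a\mid b}\frac{\tau(b/a)}{3^{\omega(b)}}\,\mathbf 1\big[\operatorname{dist}(\log q,\mathcal S(a,b))\le\log2R\big],$$
where $q$ runs over the prime factors of $r$ other than the largest. The weights in the inner sum add up to $1$.

Sum this over regular $r=bqw$, grouping the terms by the range $q\in(y_{u-1},y_u]$. We use three estimates.

* Here $w>1$ is $q$-rough, so $x/(bq)>q$. By (HR) there are $O(x/(bq\log q))$ choices of $w$.
* Given $a$ and $b$, Mertens' estimate bounds the sum of $1/(q\log q)$ over admissible $q$ by $O(\tau(b)\log R/(e^u\log y)^2)$. Regularity gives $\tau(b)\le2^{1.2u+W}$.
* The prime factors of $b$ lie in $(y,y_u]$, so $\sum1/b\ll e^u$.

Since $2^{1.2}<e$, we conclude that
$$\sum_{r\text{ regular}}\eta_R(r)\ll\frac{2^Wx\log R}{(\log y)^2}\sum_{u\ge1}\Big(\frac{2^{1.2}}e\Big)^u\ll\frac{2^W}{K_0}\cdot\frac{x}{\log y}.$$
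Choose $W$ large, then $K_0$ large, and apply Markov's inequality. ∎

## 5. Proof of Theorem 1

**The limit.** Let the $\nu_p$ be independent random variables with $\mathbb P(\nu_p=j)=(1-1/p)p^{-j}$ for $j\ge0$. Form the formal product $N=\prod_pp^{\nu_p}$. An event prescribing finitely many exponents has probability equal to the density of the corresponding set of integers. Define $p_j(N)$ and $N_j$ as for integers.

Almost surely, only finitely many $\nu_p$ exceed $1$, by Borel–Cantelli. Also $\log\log p_j(N)\sim j$ almost surely, by the strong law of large numbers. Thus $\log N_j=O(2.9^j)$ almost surely.

By (3), the nonnegative sequence $\kappa(N_j)$ has summable upward increments. Hence
$$\kappa_\infty=\lim_{j\to\infty}\kappa(N_j)$$
exists and is finite almost surely.

**Large gaps.** Fix a small $\varepsilon>0$ and put $K=10K_0$, with $K_0$ from Lemma 5. Call $j$ a *cut* if $p_{j+1}(N)>N_j^K$. We show that there are almost surely infinitely many cuts.

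Let $N(y)=\prod_{p\le y}p^{\nu_p}$. Since $\mathbb E\log N(y)\sim\log y$, we have $\mathbb P(N(y)\le y^2)\ge1/3$ for large $y$. Independently, $N$ has no prime factor in $(y,y^{4K}]$ with probability asymptotic to $1/(4K)$. So with positive probability both events occur for arbitrarily large integers $y$, and then
$$\limsup_{j\to\infty}\frac{\log p_{j+1}(N)}{\log N_j}\ge2K.$$
This inequality is unaffected by changing finitely many $\nu_p$. By Kolmogorov's zero–one law, it holds almost surely.

**Reduction to finitely many initial factors.** Let $\mathbf m=N_j$, where $j$ is the least cut with $j\ge i$. If $i$ is large enough in terms of $\varepsilon$, the following hold.

1. The exceptional set in (E) has upper density at most $\varepsilon$, and $(2.9/3)^i\le\varepsilon$.
2. We have $\mathbb P(|\kappa(\mathbf m)-\kappa_\infty|>\varepsilon)\le\varepsilon$.
3. There is a finite set $\mathcal M$ of possible values of $\mathbf m$, with $\mathbb P(\mathbf m\in\mathcal M)\ge1-\varepsilon$, whose elements satisfy $1/\log m\le\varepsilon$ and $3^{-\omega(m)}\log m\le\varepsilon$.

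Whether an index below $j$ is a cut depends only on $N_j$. So for $m\in\mathcal M$, the event $\mathbf m=m$ is exactly the event $N(m^K)=m$. The sets
$$\mathcal E_m=\{mr:\ r\text{ is }m^K\text{-rough}\}\qquad(m\in\mathcal M)$$
therefore have densities $V(m^K)/m=\mathbb P(\mathbf m=m)$. Their pairwise intersections have density zero.

**Conclusion.** Apply Lemma 5 with $R=m^{10}$ and $y=m^K$, and apply (E). Outside a set of upper density $O(\varepsilon)$, every integer is of the form $n=mr\in\mathcal E_m$, where $m\in\mathcal M$, $r$ is squarefree, $\eta_R(r)\le\varepsilon$, and $\log p_j(n)\le2.9^j$ for all $j>\omega(m)$.

As $n\to\infty$ through these integers, $\omega(n)\to\infty$ and $\log n=o(3^{\omega(n)})$. Moreover,
$$\sum_{\omega(m)<j\le\omega(n)}3^{-j}\log n_j\ll3^{-\omega(m)}\log m+(2.9/3)^{\omega(m)}\ll\varepsilon.$$
Now (2), (4) and Lemma 4 give
$$(1-O(\varepsilon))\kappa(m)-o(1)\le\frac{\log B(n)}{3^{\omega(n)}}\le\kappa(m)+O(\varepsilon)+o(1),\tag{11}$$
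with absolute $O$-constants. Since $\varepsilon$ is arbitrary, (11) and properties 2 and 3 prove convergence in distribution to $\kappa_\infty$.

Finally, fix a small $\varepsilon$ and put $\delta=\frac13\min_{m\in\mathcal M}\kappa(m)>0$. By (11), the integers with $3^{-\omega(n)}\log B(n)<\delta$ have upper density $O(\varepsilon)$. Hence $\mathbb P(\kappa_\infty=0)\le\mathbb P(\kappa_\infty<\delta)=O(\varepsilon)$. Letting $\varepsilon\to0$ shows that $\kappa_\infty>0$ almost surely. ∎

## 6. The upper bound in Theorem 2

The cases $k\le2$ follow from the formulas of [PR] quoted above. Let $k\ge3$ and $n=p_1\cdots p_k$ with $p_1<\dots<p_k$. Put $c=\log p_1$. We will bound $|f|$ pointwise and then use $H(f)\le\int|f|$.

### 6.1. Exponents and weights

Write a divisor of $z^n-1$ as
$$f=\prod_{b\mid n}\Phi_b^{\chi(b)}=\prod_{d\mid n}(z^d-1)^{j_d},\qquad\chi(b)\in\{0,1\}.$$
Put $t_d=\tau(n/d)/2$. For $h\mid d\mid n$, Möbius inversion gives
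$$J(h,d):=\sum_{h\mid b\mid d}j_b=\sum_{u\mid n/d}\mu(u)\chi(hu).$$
In particular $J(d,d)=j_d$, and
$$J(h,n)=\chi(h),\qquad|J(h,d)|\le t_d\quad(d\ne n).\tag{12}$$
For $d\ne n$, equality $J(h,d)=\pm t_d$ holds exactly when $\chi(hu)=1\iff\mu(u)=\pm1$ for all $u\mid n/d$.

For $d\ne n$, let $\lambda_d$ be the logarithm of the least prime factor of $n/d$. Then
$$\sum_{d:\ \lambda_d=\log p_i}t_d=3^{k-i}.\tag{13}$$
Among the $d$ with $\lambda_d=\log p_i$, choose $d_i$ maximising the integer $\Delta_d=t_d-j_d\ge0$. Set
$$\gamma_i=\gamma(d_i)=\min(1,\Delta_{d_i}/2),$$
and set $\gamma(d)=0$ for all other $d$. Thus, for $d\ne n$,
$$0\le\gamma(d)\le1\le t_d,\qquad j_d\le t_d-2\gamma(d).\tag{14}$$

We claim that
$$\gamma_1=\dots=\gamma_{k-2}=1,\qquad\gamma_{k-1}+\gamma_k\ge1+\chi(n)/2.\tag{15}$$
For $i\le k-2$, take $d=n/(p_ip_k)$ and $h=d/p_{k-1}$. Then $\Delta_h+\Delta_d=6-J(h,d)\ge4$, so $\gamma_i=1$.

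Next put $\xi=\chi(n/p_k)$, so that $\gamma_k=(1+\chi(n)-\xi)/2$. For $d=n/p_{k-1}$ and $h=d/p_k$ we have $\Delta_h+\Delta_d=3-\chi(h)+\xi\ge2+\xi$. By integrality, $\gamma_{k-1}\ge(1+\xi)/2$. This proves (15).

### 6.2. The pointwise inequality

Fix an irrational $\theta$ and put $v_d=-\log(2\|d\theta\|)>0$. Then
$$\log|f(z)|=-\sum_{d\mid n}j_dv_d+O_k(1).\tag{16}$$
Writing $x^+=\max(x,0)$, define
$$E_d=-j_d(v_d-c/2)+\gamma(d)(\lambda_d-v_d)^+-t_d(\lambda_d-c/2)\qquad(d\ne n),$$
$$E_n=-j_n(v_n-c/2)-\chi(n)c/2=-\chi(n)v_n.$$

**Lemma 6.** We have $\sum_{d\mid n}E_d\le0$. If $k\ge5$ and $|j_1|<t_1$, then $\sum_{d\mid n}E_d\le-c/2$.

*Proof.* **Partition into blocks.** For each $d\mid n$, take the fraction $a/d$ nearest to $\theta$. Group the divisors according to the value of this fraction. If the value has reduced denominator $d_0$, its class is
$$C=\{d_0u:\ u\mid n/d_0,\ \log u<v_{d_0}\},$$
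and on this class $v_{d_0u}=v_{d_0}-\log u$. The class containing $n$ will be one block.

Suppose $n\notin C$. Let $q_1<q_2<\cdots$ be the primes of $n/d_0$, and put $Q_s=q_1\cdots q_s$. For $d\in C$, let $s\ge0$ be maximal with $\operatorname{lcm}(d,Q_s)\in C$, and put $h=d/\gcd(d,Q_s)$.

All members of the cube $\{hw:w\mid Q_s\}$ give the same $s$ and $h$, so these cubes partition $C$. By maximality, $q_{s+1}\nmid h$ and
$$0<v_{hQ_s}\le\lambda_{hQ_s}=\log q_{s+1}.$$
If $s=1$ and $hq_2\in C$, then $\{hq_2\}$ is a cube with $s=0$, and we merge it with $\{h,hq_1\}$.

There are now five kinds of block. Let $\Sigma$ be the sum of the $E_d$ over a block. We show that $\Sigma\le0$ in each case.

**(i) A singleton $\{d\}$ with $d\ne n$ and $0\le v_d\le\lambda_d$.** Here $E_d$ is affine in $v_d$. At $v_d=\lambda_d$ it is nonpositive by (12). At $v_d=0$ it is at most $-(t_d-\gamma(d))(\lambda_d-c)\le0$ by (14). So $\Sigma\le0$.

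If $\gamma(d)=0$, the inequality $|v_d-c/2|\le\lambda_d-c/2$ gives the stronger bound $\Sigma\le-(t_d-|j_d|)c/2$.

**(ii) A pair $\{h,hp\}$, where $p=q_1$, $q=q_2$ and $\log p\le v_h\le\log q$.** Write $v,t,\gamma$ for the values at $hp$. Then $0\le v\le\log q-c$. By (12) and (14),
$$\begin{aligned}
\Sigma&=-(j_h+t_h)(\log p-c/2)-J(h,hp)v+j_{hp}c/2+\gamma(\log q-v)-t(\log q-c/2)\\
&\le-(j_h+t_h)c/2-(t-\gamma)(\log q-c-v)\\
&\le-(j_h+t_h)c/2.
\end{aligned}$$

**(iii) A triple $\{h,hp,hq\}$, with $p,q$ as above and $\log q\le v_h\le\log pq$.** On this interval $\Sigma$ is affine in $v_h$. At $v_h=\log q$, cases (i) and (ii) give $\Sigma\le-(j_h+t_h)c/2$. At $v_h=\log pq$, with $t=t_{hp}=t_{hq}$,
$$\Sigma=-(J(h,hp)+t)(\log q-c/2)-(J(h,hq)+t)(\log p-c/2)-j_hc/2-t_h(\log p-c/2).$$
This is also at most $-(j_h+t_h)c/2$. So that bound holds on the whole interval.

**(iv) A cube $\{hw:w\mid Q\}$ with $Q=Q_s$, $s\ge2$ and $d=hQ\ne n$.** Write $v,t,\gamma,\lambda$ for the values at $d$. Every other member $b$ has $v_b\ge\lambda_b$, so its $\gamma$-term vanishes. Since $v_{hw}=v_h-\log w$,
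$$-\sum_{h\mid b\mid d}j_b(v_b-c/2)=-J(h,d)(v_h-c/2)+\sum_{p\mid Q}J(hp,d)\log p.\tag{17}$$
Keeping only the terms $b=d/p$ and $b=h$, we also have
$$\sum_{h\mid b\mid d,\ b\ne d}t_b(\lambda_b-c/2)\ge2t\log Q+t(2^{s-1}-s)c.\tag{18}$$
Using (12) and $v_h=v+\log Q\ge c$, we obtain
$$\Sigma\le-(J(h,d)+t)c/2-(t-\gamma)(\lambda-v)-t(2^{s-1}-s)c\le0.\tag{19}$$

**(v) The class containing $n$.** This is a cube $\{hw:w\mid Q\}$ with $hQ=n$, and all its $\gamma$-terms vanish. Put $s=\omega(Q)$. If $s=0$, then $\Sigma=E_n\le0$.

If $s\ge1$, identity (17) holds with $d=n$, and its right side is at most $\sum_{p\mid Q}\chi(hp)\log p$. For $s=1$ this gives $\Sigma\le(\chi(n)-1)(\log Q-c/2)\le0$. For $s\ge2$, inequality (18) holds with $t=1/2$, and gives $\Sigma\le-(2^{s-1}-s)c/2\le0$.

This proves the first assertion.

**The extra saving.** Suppose $k\ge5$ and $|j_1|\le t_1-1$. We may assume $\gamma(1)=0$. Indeed, only $d_1$ could equal $1$. The proof of (15) supplies a divisor $d\neq1$ with $\lambda_d=\log p_1$ and $\Delta_d\ge2$, and when $k\ge5$ we take this divisor as $d_1$ throughout. This preserves (14), (15) and all the $\gamma_i$.

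Consider the block containing $1$. The bounds above give $\Sigma\le-c/2$, except possibly in case (iv) with $s=2$. In that case $h=1$, $d=p_1p_2$, $\lambda=\log p_3$ and $t\ge4$. By (19), we are done unless $J(1,d)=-t$ and $\lambda-v<c/2$.

The first condition forces $\chi(p_3)=1$, and hence $j_{p_3}\ge-t_{p_3}+1$. The second gives
$$\log(p_2p_3)<v_1\le\log(p_1p_2p_3).$$
So $\{p_3,p_1p_3,p_2p_3\}$ is a block of kind (iii), and it contributes at most $-c/2$. ∎

### 6.3. Integration

Let $\sigma=1$ if $k\ge5$ and $|j_1|<t_1$, and let $\sigma=0$ otherwise. Put
$$a_i=3^{k-i}-\gamma_i,\qquad\beta=\frac{3^k-1}4-\sum_i\gamma_i+\frac{\chi(n)-\chi(1)-\sigma}2.$$
Combine (13), (16) and Lemma 6, using $\sum_dj_d=\chi(1)$ and $(\lambda-v)^+=\lambda-\min(v,\lambda)$. This gives
$$\log|f(z)|\le\beta c+\sum_ia_i(\log p_i-c)+\sum_i\min(v_{d_i},\log p_i)+O_k(1).$$

We claim that
$$\int\prod_{i=1}^k\min\Big(p_i,\frac1{2\|d_i\theta\|}\Big)d\theta\ll_k\prod_{i=1}^k\log p_i.$$
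Indeed, $d_i$ is divisible by $p_1\cdots p_{i-1}$ but not by $p_i$. Average the integrand over the shifts $\theta\mapsto\theta+a/p_1$. The factors with $i\ge2$ are unchanged, and the first factor has average $O(\log p_1)$, uniformly in $\theta$. Remove that factor and repeat with $p_2,\dots,p_k$.

Therefore
$$\log H(f)\le\beta c+\sum_{i=2}^ka_i(\log p_i-c)+k\log\log n+O_k(1).\tag{20}$$

### 6.4. The case $k\ge4$

By (15),
$$\beta\le\frac{3^k+3}4-k-\frac{\chi(1)+\sigma}2.$$
This is at most $\beta_k$ if $k$ is even, or if $\chi(1)+\sigma\ge1$.

In the remaining case, $k$ is odd, $\chi(1)=0$ and $|j_1|=t_1$. The equality case of (12) forces $f=f_{\rm odd}$. Then $\chi(n)=1$ and $j_{n/p}=-1$ for each $p\mid n$. So all $\gamma_i$ equal $1$, and $\beta=(3^k+1)/4-k=\beta_k$. Thus $\beta\le\beta_k$ in all cases.

The $a_i$ decrease with $i$, while the numbers $\log p_i-c$ increase. By (15),
$$\frac1{k-1}\sum_{i=2}^ka_i\le\frac{3^{k-1}+1}{2(k-1)}-1\le\frac{3^k}{4k}-1\le\frac{\beta_k}k.$$
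The middle inequality is equivalent to $2k\le(k-3)3^{k-1}$, which holds for $k\ge4$. Chebyshev's sum inequality now gives
$$\beta c+\sum_{i=2}^ka_i(\log p_i-c)\le\beta_kc+\frac{\beta_k}k(\log n-kc)=\frac{\beta_k}k\log n.$$
With (20), this is the required bound.

### 6.5. The case $k=3$

Write $n=pqr$ with $p<q<r$. Since $\beta_3=4$ and $p^2q^2\le n^{4/3}$, it suffices to prove $H(f)\ll p^2q^2(\log n)^3$.

Apart from $\Phi_p\Phi_q$, the divisors of $z^{pq}-1$ coprime to $z-1$ are
$$1,\quad\Phi_p,\quad\Phi_q,\quad\Phi_{pq},\quad\Phi_p(z^q),\quad\Phi_q(z^p),\quad\frac{z^{pq}-1}{z-1}.$$
All have height $1$; for $\Phi_{pq}$ this is Migotti's classical theorem. Also $(z-1)\Phi_p\Phi_q=(z^p-1)\Phi_q$. Hence every divisor of $z^{pq}-1$ other than $\Phi_p\Phi_q$ has height at most $2$. For every divisor, including $\Phi_p\Phi_q$, the sum of the absolute values of the coefficients is $O(pq)$.

By (5), we can write $f=h(z^r)\,g(z)h^*(z)/(z^{pq}-1)$ with $g,h\mid z^{pq}-1$. Since $\deg(gh^*)\le2pq$, the power series $gh^*/(z^{pq}-1)$ has coefficients bounded by $3H(gh^*)$. Thus
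$$H(f)\ll pq\,H(gh^*)\ll p^2q^2,$$
unless $g=h^*=\Phi_p\Phi_q$.

In that exceptional case $f=f_{\rm odd}$. As above, all $\gamma_i$ equal $1$, so $\beta=4$, $a_2=2$ and $a_3=0$. Then (20) gives $H(f)\ll p^2q^2(\log n)^3$. This completes the proof of Theorem 2. ∎
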